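\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm,bm,esint,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bF}{\bm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}

\title[A critical electroconvection system]{Global existence and regularity of large solutions of a critical electroconvection system with fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35; 35R11; 35B65; 76W05}
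\keywords{Global regularity; Electroconvection; Darcy's law; Fractional diffusions}

\begin{document}

\begin{abstract}
We study a charge density $\rho$ with dissipation $\Lambda^{2\beta}\rho$, carried by an inertialess incompressible fluid in $\R^d$ or $\T^d$ ($d\ge2$). The velocity obeys Darcy's law ($\alpha=0$) or a fractional Stokes law of order $2\alpha$, driven by the electric force, and so is a quadratic nonlocal function of $\rho$. In the critical case $\alpha+\beta=1/2$, we prove that smooth data of any size generate unique global smooth solutions. For $d=2$ and $\alpha=0$, this solves the global regularity problem for electroconvection in porous media, where smallness of the data had been required. We also show that every square integrable datum that is bounded or has finite energy generates a global weak solution which is smooth for all positive times.
\end{abstract}
\maketitle

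\section{Introduction}

Transport equations with nonlocal dissipation are especially delicate when drift and dissipation have the same strength at every scale. The best understood example is the critical surface quasi-geostrophic (SQG) equation. Its global regularity was proved by Kiselev-Nazarov-Volberg \cite{KNV07} and Caffarelli-Vasseur \cite{CV10}, and by a further method in Constantin-Vicol \cite{CV12}. There the velocity is linear in the transported scalar. For fluids driven by electromagnetic forces the dependence is quadratic, and less is known.

Let $\D=\R^d$ or $\T^d$, $d\ge2$. Our subject is the system
\begin{equation}\label{eq:main}
\left\{
\begin{alignedat}{2}
\Lambda^{2\alpha}\bu+\nabla p&=-\rho R\rho&&\quad\text{in }\D\times(0,\infty),\\
\partial_t\rho+\Lambda^{2\beta}\rho+\bu\cdot\nabla\rho&=0&&\quad\text{in }\D\times(0,\infty),\\
\Div\bu&=0&&\quad\text{in }\D\times(0,\infty),\\
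\rho(\cdot,0)&=\rho_0&&\quad\text{on }\D
\end{alignedat}
\right.
\end{equation}
for a charge density $\rho$, a velocity $\bu$, and a pressure $p$. Here $\Lambda=(-\Delta)^{1/2}$, and $R=\nabla\Lambda^{-1}$ is the vector of Riesz transforms. The friction and conductivity coefficients have been set to one by rescaling. We always assume that
\begin{equation}\label{eq:critical}
0\le\alpha<\frac12\quad\text{and}\quad\alpha+\beta=\frac12 .
\end{equation}
On $\R^d$, the map $\rho\mapsto\rho(\lambda x,\lambda^{2\beta}t)$ then takes solutions to solutions. Thus the $L_\infty$-norm, which is controlled by the maximum principle, is critical.

The physical case is $d=2$, $\alpha=0$, $\beta=1/2$. Then $\rho$ is the surface charge on a thin conducting layer in $\R^3$, $-R\rho$ is the tangential electric field, $\Lambda\rho$ describes Ohmic conduction, and the first equation is Darcy's law. When Darcy's law is replaced by the Navier-Stokes equations, viscosity regularizes the velocity, and Constantin-Elgindi-Ignatova-Vicol \cite{CEIV17} obtained global regularity. The Darcy model was studied by Abdo-Ignatova \cite{AI23}, who proved global existence and uniqueness on $\R^2$ and $\T^2$ for small data in the critical Besov spaces $\dot B^{2/p}_{p,1}$. Abdo-Constantin-Ignatova-Lin \cite{ACIL24} added a transversal magnetic field. They constructed global weak solutions for bounded data, and global smooth solutions for data small in $L_\infty$ when the field is strong. These works leave open whether large smooth data give global smooth solutions, and to our knowledge the question has remained open.

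It is instructive to compare \eqref{eq:main} with the Stokes-Magneto system
\begin{equation}\label{eq:SM}
\left\{
\begin{aligned}
\Lambda^{2\alpha}\bu+\nabla p&=(\bb\cdot\nabla)\bb,\qquad \Div\bu=\Div\bb=0,\\
\partial_t\bb+\Lambda^{2\beta}\bb+(\bu\cdot\nabla)\bb&=(\bb\cdot\nabla)\bu .
\end{aligned}
\right.
\end{equation}
Indeed, the physical case of \eqref{eq:main} is also a thin-layer version of \eqref{eq:SM}: if $\rho$ is the normal magnetic field on a resistive sheet, then the Lorentz force is a positive multiple of $-\rho R\rho$. McCormick-Robinson-Rodrigo \cite{MRR14} treated \eqref{eq:SM} for $\alpha=\beta=1$. Kim-Kwon \cite{KK23} treated fractional orders, and for $1\le\alpha<(d+1)/2$ and $\beta\ge1$ their uniqueness theorem reaches the critical line $\alpha+\beta=d/2+1$. They eliminate the velocity by a solution formula, take the endpoint bound that it inherits from a nonincreasing norm of the field, and interpolate this bound with the dissipation. The velocity can be eliminated from \eqref{eq:main} as well.

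For \eqref{eq:main} the solution formula reads
\begin{equation}\label{eq:formula}
\bu=-\Lambda^{-2\alpha}\Proj(\rho R\rho),
\end{equation}
where $\Proj$ is the Leray projection. Testing the second equation with $\Lambda^{-1}\rho$ gives the energy identity
\begin{equation}\label{eq:energy}
\norm{\Lambda^{-1/2}\rho(t)}{2}^2+2\int_0^t\left(\norm{\Lambda^{-\alpha}\rho}{2}^2+\norm{\Lambda^\alpha\bu}{2}^2\right)ds=\norm{\Lambda^{-1/2}\rho_0}{2}^2 .
\end{equation}
This energy is supercritical, so control of the velocity has to come from $\norm{\rho}{\infty}$. Here lies the difficulty. If $\rho$ is merely bounded, then the averages of $R\rho$ on balls of radius $r$ can be as large as $\log(1/r)$, and this factor enters the natural bound for the oscillation of $\bu$. Hence the $BMO$ condition on the drift in \cite{CV10} is not available. In addition, \eqref{eq:formula} contains two singular integrals separated by a product.

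We use the following notion of solution.

\begin{defn}\label{def:weak}
Let $\rho_0\in L_2$. A \emph{global weak solution} of \eqref{eq:main} is a pair $(\bu,\rho)$ with
\[
\rho\in L_\infty(0,\infty;L_2),\quad\Lambda^\beta\rho\in L_2(0,\infty;L_2),\quad\bu\in L_{2,\mathrm{loc}}(\D\times[0,\infty))
\]
that has these properties:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Formula \eqref{eq:formula} holds for almost all $t$.
\item For every $\phi\in C_c^\infty(\D\times[0,\infty))$,
\[
\int_0^\infty\!\!\int_\D\rho\left(\partial_t\phi-\Lambda^{2\beta}\phi+\bu\cdot\nabla\phi\right)dx\,dt+\int_\D\rho_0\,\phi(\cdot,0)\,dx=0 .
\]
\item $\norm{\rho(t)}{2}^2+2\int_0^t\norm{\Lambda^\beta\rho}{2}^2\,ds\le\norm{\rho_0}{2}^2$ for almost all $t$.
\end{enumerate}
We call it \emph{bounded} if $\rho\in L_\infty(\D\times(0,T))$ for every finite $T$.
\end{defn}

Our first result produces solutions that become smooth instantly.

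\begin{thm}\label{thm:existence}
Assume \eqref{eq:critical}, and let $\rho_0$ belong to $L_2\cap L_\infty$ or to $L_2\cap\dot H^{-1/2}$. Then \eqref{eq:main} has a global weak solution such that $\rho\in C([0,\infty);L_2)$ and, for all $m\ge1$ and $\tau>0$,
\begin{equation}\label{eq:smoothing}
\rho,\bu\in C^\infty((0,\infty);H^m),\qquad\sup_{t\ge\tau}\norm{\rho(t)}{H^m}\le C(d,\beta,m,\tau,\norm{\rho_0}{2}).
\end{equation}
If $\rho_0\in\dot H^{-1/2}$, then \eqref{eq:energy} holds for all $t$. If $\rho_0\in L_\infty$, then the solution is bounded and
\begin{equation}\label{eq:holder}
|\rho(y,t)-\rho(y',t)|\le\left(2+\frac2t\right)^{\exp(CK^2)}|y-y'|^\beta
\end{equation}
for all $y,y'$ and $t>0$, where $K=1+\norm{\rho_0}{2}+\norm{\rho_0}{\infty}$ and $C=C(d,\beta)$.
\end{thm}

For regular data we obtain uniqueness, together with regularity up to the initial time.

\begin{thm}\label{thm:regularity}
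Assume \eqref{eq:critical}, and let $\rho_0\in H^m$ with $m>d/2+1$. Then \eqref{eq:main} has exactly one bounded global weak solution. It has the properties stated in Theorem \ref{thm:existence}, and $\rho\in L_\infty(0,\infty;H^m)$.
\end{thm}

\begin{rem*}
(a) For $d=2$ and $\alpha=0$, Theorem \ref{thm:regularity} gives global regularity for the model of \cite{AI23} without any restriction on the size of the data.

(b) For $d=2$ and $\alpha=0$, we may add the SQG velocity $\kappa R^\perp\rho$, $\kappa\in\R$, to the right side of \eqref{eq:formula}. A transversal magnetic field leads to drifts of this type \cite{ACIL24}. Theorem \ref{thm:regularity} remains true in this case, and so does Theorem \ref{thm:existence} for bounded data, apart from \eqref{eq:energy}. See Appendix \ref{app:linear}.

(c) We do not prove uniqueness for the rough data of Theorem \ref{thm:existence}. The supercritical range $\alpha+\beta<1/2$ and domains with boundary are not treated.
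\end{rem*}

The main tool is a two-point estimate (Lemma \ref{lem:key}). Suppose that $\rho$ obeys a suitable modulus of continuity and attains it at points $x,x'$ at distance $\xi\le1$. Then
\begin{equation}\label{eq:key-intro}
|\bu(x)-\bu(x')|\le CK\,\xi\log\frac e\xi\,\left(\Lambda^{2\beta}\rho(x)-\Lambda^{2\beta}\rho(x')\right).
\end{equation}
To prove it, we interpolate between the bound on $\rho$ and the dissipation \emph{at these two points}. The result is a H\"older condition for $\rho$, in the mean square sense, at $x$ and at $x'$ separately. Such a condition survives both singular integrals and the product in \eqref{eq:formula}. The exponents are such that even the quadratic term is linear in the dissipation. The logarithm can then be absorbed, because $\int_0^1 dr/(r\log(e/r))$ diverges.

Several ingredients of this argument come from earlier work. Propagation of moduli of continuity is due to \cite{KNV07}. Control of velocity increments by the pointwise dissipation appears in \cite{K11,CV12}, and time-dependent moduli are used in \cite{K11,CZV16}. A divergent integral of the above kind was exploited in \cite{DKV12,DKSV14} for slightly supercritical equations with linear velocity laws. Pointwise smoothness classes that are stable under singular integrals go back to Calder\'on-Zygmund \cite{CZ61}. The step from H\"older to higher regularity is in the spirit of \cite{CW08}. What we add is the estimate \eqref{eq:key-intro} for the quadratic law.

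Section \ref{sec:prelim} collects notation and the facts on pointwise seminorms. Section \ref{sec:Stokes} contains the estimates for the velocity, and Section \ref{sec:heat} the a priori estimates for the density. Theorems \ref{thm:existence} and \ref{thm:regularity} are proved in Sections \ref{sec:existence} and \ref{sec:regularity}. A commutator estimate and Remark (b) are verified in two appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Function spaces are taken over $\D$. We write $\norm{\cdot}{p}$ for the norm of $L_p$, $C^s$ for the H\"older spaces ($0<s<1$), and $H^\infty=\bigcap_mH^m$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$, and balls and convolutions always refer to $\R^d$. On $\T^d$, homogeneous Fourier multipliers annihilate constants, and elements of $\dot H^{-1/2}$ have mean zero. We put
\[
f_{x,r}=\fint_{B_r(x)}f\,dy\quad\text{and}\quad\ell(r)=1+\max\{0,\log(1/r)\}.
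\]
The notation $A\lesssim B$ means $A\le CB$. Constants depend only on $d$ and $\beta$ unless we say otherwise. By \eqref{eq:critical}, $0<2\beta\le1$ and $2\alpha+\beta=1-\beta$. For $f\in H^\infty$,
\begin{equation}\label{eq:frac}
\Lambda^{2\beta}f(x)=c_{d,\beta}\;\mathrm{p.v.}\!\int_{\R^d}\frac{f(x)-f(x+y)}{|y|^{d+2\beta}}\,dy,\qquad c_{d,\beta}>0 .
\end{equation}

\subsection{Littlewood-Paley operators}
Let $\dot\Delta_j$ ($j\in\mathbb Z$) and $\Delta_j$ ($j\ge-1$) be the homogeneous and inhomogeneous dyadic blocks, and let $S_k=\sum_{j\le k-1}\Delta_j$; see \cite{BCD11}. We write $k_r=r^{-d}k(\cdot/r)$ for a kernel $k$. If $\mathcal M$ is a multiplier whose symbol is smooth away from the origin and homogeneous of degree $-a$, then
\begin{equation}\label{eq:kernel}
e^{\eps\Delta}\mathcal M\dot\Delta_jf=2^{-ja}\,k_{2^{-j}}*f\qquad(\eps\ge0,\ j\in\mathbb Z).
\end{equation}
Here $k$ has integral zero and stays in a bounded subset of the Schwartz class as $\eps$ and $j$ vary. The next lemma is proved in Appendix \ref{app:comm}.

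\begin{lem}\label{lem:comm}
For $m\ge1$ and $\bu,f\in H^\infty$,
\[
\Big(\sum_{j\ge-1}2^{2j(m-\beta)}\norm{[\Delta_j,\bu\cdot\nabla]f}{2}^2\Big)^{1/2}\le C_m\left(\norm{\bu}{C^{1-\beta}}\norm{f}{H^m}+\norm{f}{C^\beta}\norm{\bu}{H^{m+2\alpha}}\right).
\]
\end{lem}

\subsection{Pointwise Campanato seminorms}
For $f\in H^\infty$ and $x\in\R^d$, define
\[
[f]_x=\sup_{r>0}\,r^{-\beta}\Big(\fint_{B_r(x)}|f-f_{x,r}|^2\,dy\Big)^{1/2}.
\]
Only balls centered at $x$ are involved. Replacing $f_{x,r}$ by any other constant does not decrease the integral.

\begin{lem}\label{lem:camp}
Let $f\in H^\infty$, $x\in\R^d$, and $r>0$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $|f_{x,s}-f_{x,r}|\lesssim r^\beta[f]_x$ for $0<s\le r$.
\item $\displaystyle\int_{\R^d}\frac{r\,|f(z)-f_{x,r}|}{(r+|z-x|)^{d+1}}\,dz\lesssim r^\beta[f]_x$.
\item If $\int k=0$ and $|k(z)|\le(1+|z|)^{-d-1}$, then $|k_r*f(y)|\lesssim r^\beta[f]_x$ for $|y-x|\le r$.
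\end{enumerate}
\end{lem}

\begin{proof}
If $r/2\le s\le r$, then $|f_{x,s}-f_{x,r}|\le2^d\fint_{B_r(x)}|f-f_{x,r}|\le2^dr^\beta[f]_x$. Summing over dyadic radii gives (1). By (1), the integral in (2) is at most a constant times
\[
\sum_{i\ge0}2^{-i}\fint_{B_{2^ir}(x)}|f-f_{x,r}|\,dz\lesssim\sum_{i\ge0}2^{-i}(2^ir)^\beta[f]_x\lesssim r^\beta[f]_x .
\]
Part (3) follows from (2), because $k_r*f=k_r*(f-f_{x,r})$.
\end{proof}

\begin{lem}\label{lem:Riesz}
For $f\in H^\infty$, $x\in\R^d$, and $r>0$,
\[
[Rf]_x\lesssim[f]_x\quad\text{and}\quad|(Rf)_{x,r}|\lesssim\left(\norm{f}{2}+\norm{f}{\infty}\right)\ell(r).
\]
\end{lem}

\begin{proof}
Let $R_J=\sum_{|j|\le J}R\dot\Delta_j$, so that $R_Jf\to Rf$ uniformly. By \eqref{eq:kernel}, $R_J$ is convolution with a Schwartz function of integral zero whose gradient is bounded by $C|z|^{-d-1}$. It is also bounded on $L_2(\R^d)$. Both bounds are uniform in $J$. Write $f-f_{x,r}=f_1+f_2$, where $f_1$ is the restriction to $B_{2r}(x)$. The $L_2$-bound and Lemma \ref{lem:camp} (1) give
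\[
\fint_{B_r(x)}|R_Jf_1|^2\,dy\lesssim r^{2\beta}[f]_x^2 .
\]
The kernel bound and Lemma \ref{lem:camp} (2) give $|R_Jf_2(y)-R_Jf_2(x)|\lesssim r^\beta[f]_x$ for $y\in B_r(x)$. Hence $[R_Jf]_x\lesssim[f]_x$, and the first estimate follows as $J\to\infty$.

For $j\le0$, Bernstein's inequality gives $\norm{R\dot\Delta_jf}{\infty}\lesssim2^{jd/2}\norm{f}{2}$. For $j\ge1$ we have $\norm{R\dot\Delta_jf}{\infty}\lesssim\norm{f}{\infty}$. Moreover, $R\dot\Delta_jf$ is the gradient of $\Lambda^{-1}\dot\Delta_jf$, which is bounded by $C2^{-j}\norm{f}{\infty}$. By the divergence theorem,
\[
|(R\dot\Delta_jf)_{x,r}|\lesssim\norm{f}{\infty}\min\{1,(2^jr)^{-1}\}\qquad(j\ge1).
\]
Summation over $j$ yields the second estimate.
\end{proof}

\section{Fractional Stokes equations}\label{sec:Stokes}

For $\eps\ge0$ and $\rho\in L_2$, define
\[
\V_\eps[\rho]=-e^{\eps\Delta}\Lambda^{-2\alpha}\Proj\bF,\qquad\bF=\rho R\rho\in L_1 .
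\]
This field is divergence-free, and $\V_0[\rho]$ is the velocity \eqref{eq:formula}. Positive values of $\eps$ will serve for approximation. Constants are independent of $\eps$, except in Lemma \ref{lem:norms} (3).

\subsection{Estimates in Sobolev and H\"older spaces}
Put $A(\rho)=1+\norm{\rho}{2}+\norm{\rho}{C^\beta}$.

\begin{lem}\label{lem:norms}
Let $\eps\ge0$ and $m\ge1$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $\rho,\tilde\rho\in L_2$ and $\rho,R\tilde\rho\in L_\infty$, then
\[
\norm{\V_\eps[\rho]-\V_\eps[\tilde\rho]}{2}\lesssim\left(1+\norm{\rho}{2}+\norm{\rho}{\infty}+\norm{\tilde\rho}{2}+\norm{R\tilde\rho}{\infty}\right)\norm{\rho-\tilde\rho}{2}.
\]
\item If $\rho\in H^m\cap C^\beta$, then
\[
\norm{\V_\eps[\rho]}{C^{1-\beta}}\lesssim A(\rho)^2\quad\text{and}\quad\norm{\V_\eps[\rho]}{H^{m+2\alpha}}\le C_mA(\rho)\norm{\rho}{H^m}.
\]
\item If $\eps>0$, then $\V_\eps:L_2\to H^m$ is Lipschitz on bounded sets.
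\end{enumerate}
\end{lem}

\begin{proof}
Since $4\alpha<d$, the symbol of $\Lambda^{-2\alpha}$ is square integrable near the origin. Treating low and high frequencies separately, we get, for $s\ge0$,
\begin{align*}
\norm{\Lambda^{-2\alpha}\Proj\bF}{H^{s+2\alpha}}&\le C_s\left(\norm{\bF}{1}+\norm{\bF}{H^s}\right),\\
\norm{\Lambda^{-2\alpha}\Proj\bF}{C^{1-\beta}}&\lesssim\norm{\bF}{1}+\norm{\bF}{C^\beta}.
\end{align*}
For the same reason, $e^{\eps\Delta}\Lambda^{-2\alpha}\Proj$ maps $L_1$ to $H^m$ when $\eps>0$. Parts (1) and (3) now follow from the identity
\[
\rho R\rho-\tilde\rho R\tilde\rho=\rho R(\rho-\tilde\rho)+(\rho-\tilde\rho)R\tilde\rho .
\]
For (2), use $\norm{R\rho}{C^\beta}\lesssim A(\rho)$, the algebra property of $C^\beta$, and the inequality $\norm{fg}{H^m}\le C_m(\norm{f}{\infty}\norm{g}{H^m}+\norm{g}{\infty}\norm{f}{H^m})$.
\end{proof}

\subsection{A two-point estimate}

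\begin{lem}\label{lem:two-point}
Let $\rho\in H^\infty$, $K\ge1+\norm{\rho}{2}+\norm{\rho}{\infty}$, and $\bu=\V_\eps[\rho]$. Given $x\ne x'$, set $\xi=|x-x'|$ and $N=[\rho]_x+[\rho]_{x'}$. Then
\[
|\bu(x)-\bu(x')|\lesssim K\ell(\xi)\,\xi^{1-\beta}N+\xi N^2 .
\]
\end{lem}

\begin{proof}
Let $\bE=R\rho$. By Lemma \ref{lem:Riesz}, $[\bE]_x\lesssim N$, and $|\bE_{x,r}|\lesssim K\ell(\xi)$ for $r\ge\xi$. For $r<\xi$ we compare $\bE_{x,r}$ with $\bE_{x,\xi}$ by Lemma \ref{lem:camp} (1). Thus
\[
\sup_{r>0}|\bE_{x,r}|\lesssim K\ell(\xi)+\xi^\beta N .
\]
Since $\bF-\rho_{x,r}\bE_{x,r}=\rho(\bE-\bE_{x,r})+\bE_{x,r}(\rho-\rho_{x,r})$, and since the same argument applies at $x'$, we obtain
\begin{equation}\label{eq:F-camp}
[\bF]_x+[\bF]_{x'}\lesssim H:=N\left(K\ell(\xi)+\xi^\beta N\right).
\end{equation}
The Fourier transform of $\bu$ is integrable, so $\bu=\sum_j\bu_j$ uniformly, where $\bu_j=\dot\Delta_j\bu$. By \eqref{eq:kernel}, Lemma \ref{lem:camp} (3), and the relation $2\alpha+\beta=1-\beta$,
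\[
|\bu_j(x)|+|\bu_j(x')|\lesssim2^{-j(1-\beta)}H,\qquad|\nabla\bu_j(y)|\lesssim2^{j\beta}H\quad\text{for }|y-x|\le2^{-j}.
\]
We use the first bound when $2^{-j}<\xi$, and the second, along the segment from $x$ to $x'$, when $2^{-j}\ge\xi$. This gives
\[
|\bu(x)-\bu(x')|\lesssim H\sum_{2^{-j}<\xi}2^{-j(1-\beta)}+H\xi\sum_{2^{-j}\ge\xi}2^{j\beta}\lesssim\xi^{1-\beta}H . \qedhere
\]
\end{proof}

\section{Perturbed fractional heat equations}\label{sec:heat}

Here we derive estimates, uniform in $\eps\ge0$, for the equation
\begin{equation}\label{eq:PFHE}
\partial_t\rho+\Lambda^{2\beta}\rho+\bu\cdot\nabla\rho=0,\qquad\bu=\V_\eps[\rho],\qquad\rho(0)=\rho_0 .
\end{equation}
By a \emph{smooth solution} we mean one that lies in $C^1([0,\infty);H^m)$ for every $m$. The first lemma is standard (see \cite{CC04,CV10}) and uses only that $\Div\bu=0$.

\begin{lem}\label{lem:basic}
For a smooth solution of \eqref{eq:PFHE}, $\norm{\rho(t)}{\infty}$ is nonincreasing,
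\[
\norm{\rho(t)}{2}^2+2\int_0^t\norm{\Lambda^\beta\rho}{2}^2\,ds=\norm{\rho_0}{2}^2,\quad\text{and}\quad\norm{\rho(t)}{\infty}\lesssim\left(1+t^{-d/(4\beta)}\right)\norm{\rho_0}{2}.
\]
\end{lem}

\begin{proof}
The identity follows by testing with $\rho$. Assume that $\rho_0\neq0$, and let $M(t)=\norm{\rho(t)}{\infty}$. Suppose that $\rho(x,t)=M(t)$; the case of a negative extremum is symmetric. By \eqref{eq:frac}, for every $r>0$,
\[
\partial_t\rho(x,t)=-\Lambda^{2\beta}\rho(x,t)\le-cr^{-2\beta}(M-\rho_{x,r})\le0 .
\]
Hence the Lipschitz function $M$ is nonincreasing. For $r\le1$ we have $|\rho_{x,r}|\le C_1r^{-d/2}\norm{\rho_0}{2}$. As long as $M\ge2C_1\norm{\rho_0}{2}$, we can choose $r\le1$ so that this bound equals $M/2$. Then $M'\le-cM^{1+4\beta/d}\norm{\rho_0}{2}^{-4\beta/d}$ almost everywhere, and integration gives the last estimate.
\end{proof}

\subsection{Dissipation at contact points}
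We call $\Omega:(0,\infty)\to(0,\infty)$ \emph{admissible} if $\Omega(r)$ is nondecreasing and $\Omega(r)/r^\beta$ is nonincreasing. We say that $f$ \emph{touches} $\Omega$ at $(x,x')$, where $x\ne x'$, if
\[
|f(y)-f(y')|\le\Omega(|y-y'|)\ \text{ for all }y\ne y',\qquad f(x)-f(x')=\Omega(|x-x'|).
\]

\begin{lem}\label{lem:contact}
Suppose that $f\in H^\infty$ touches an admissible $\Omega$ at $(x,x')$. Set
\[
\xi=|x-x'|,\qquad W=\Omega(\xi),\qquad D=\Lambda^{2\beta}f(x)-\Lambda^{2\beta}f(x').
\]
There is $c_0=c_0(d,\beta)\in(0,1]$ such that
\[
D\ge c_0W\xi^{-2\beta}.
\]
Moreover, $[f]_x^2+[f]_{x'}^2\lesssim WD$.
\end{lem}

\begin{proof}
The function $g(y)=W-f(x+y)+f(x'+y)$ is nonnegative. By \eqref{eq:frac}, $D=c_{d,\beta}\int g(y)|y|^{-d-2\beta}dy$. Therefore
\begin{equation}\label{eq:g}
\fint_{B_r(0)}g\,dy\lesssim r^{2\beta}D\qquad\text{for all }r>0 .
\end{equation}
Take $r=L\xi$ with $L\ge2$. The symmetric difference of $B_r(x)$ and $B_r(x')$ has measure at most $C\xi r^{d-1}$, and on it $|f-f(x)|\le\Omega(2r)\le(2L)^\beta W$. Hence
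\[
|f_{x,r}-f_{x',r}|\le CL^{\beta-1}W\le W/2
\]
for a suitable $L=L(d,\beta)$. The left side of \eqref{eq:g} equals $W-f_{x,r}+f_{x',r}$, so the lower bound for $D$ follows.

Next, put
\[
a(y)=f(x)-f(x+y)\quad\text{and}\quad a'(y)=f(x'+y)-f(x'),
\]
so that $a+a'=g$. Both $f(x+y)-f(x')$ and $f(x)-f(x'+y)$ are at most $\Omega(\xi+|y|)\le W(1+|y|/\xi)$. This means that $a(y)$ and $a'(y)$ are at least $-W|y|/\xi$. Consequently,
\[
|a(y)|,\ |a'(y)|\le g(y)+W|y|/\xi .
\]
If $r\le\xi$, then also $|a|,|a'|\le W$ on $B_r(0)$. By \eqref{eq:g},
\[
\fint_{B_r(0)}\left(|a|^2+|a'|^2\right)dy\lesssim W\left(r^{2\beta}D+W\frac r\xi\right)\lesssim r^{2\beta}WD .
\]
In the last step we used $r/\xi\le(r/\xi)^{2\beta}$ and the lower bound for $D$. If $r>\xi$, then on $B_r(0)$,
\[
|a|^2+|a'|^2\le2\Omega(r)^2\le2W^2(r/\xi)^{2\beta}\lesssim r^{2\beta}WD .
\]
The two cases together give the estimate for the seminorms.
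\end{proof}

\begin{lem}\label{lem:key}
Suppose that $\rho\in H^\infty$ touches an admissible $\Omega$ at $(x,x')$. Let $K\ge1+\norm{\rho}{2}+\norm{\rho}{\infty}$ and $\bu=\V_\eps[\rho]$. With $\xi$ and $D$ as in Lemma \ref{lem:contact}, there is $C_*=C_*(d,\beta)\ge1$ such that
\[
|\bu(x)-\bu(x')|\le C_*K\,\xi\ell(\xi)\,D .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:contact}, $N=[\rho]_x+[\rho]_{x'}$ satisfies $N^2\lesssim WD$. Since $W\lesssim\xi^{2\beta}D$, we get $N\lesssim\xi^\beta D$. Since $W\le2K$, we also get $N^2\lesssim KD$. Insert these bounds into the two terms in Lemma \ref{lem:two-point}.
\end{proof}

\subsection{A H\"older estimate}

\begin{thm}\label{thm:holder}
Every smooth solution of \eqref{eq:PFHE} satisfies \eqref{eq:holder}, with $C$ independent of $\eps$.
\end{thm}

\begin{proof}
Fix $\tau\in(0,1]$ and set
\[
\lambda=\frac1{4C_*K},\qquad h_0=e^{-1/\beta}(c_0\tau)^{1/(2\beta)},\qquad T_0=\frac{h_0^{2\beta}}{c_0}<\tau .
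\]

\emph{Step 1: the modulus.} Define $\delta\in(0,h_0)$ by $\ell(\delta)=\ell(h_0)e^{3K/\lambda}$, and let
\[
\omega(r)=
\begin{dcases}
\frac{\lambda}{\beta\ell(\delta)}\Big(\frac r\delta\Big)^\beta&\text{if }0\le r\le\delta,\\
\frac{\lambda}{\beta\ell(\delta)}+\lambda\log\frac{\ell(\delta)}{\ell(r)}&\text{if }\delta\le r\le h_0,\\
\omega(h_0)&\text{if }r\ge h_0 .
\end{dcases}
\]
Then $\omega$ is continuous and nondecreasing, it is $C^1$ on $(0,h_0)$, and $\omega(h_0)>3K$. We claim that
\begin{equation}\label{eq:omega}
r\ell(r)\omega'(r)\le\lambda\quad\text{and}\quad r\omega'(r)\le\beta\omega(r)\qquad\text{for }0<r<h_0 .
\end{equation}
Note that $\ell\ge1/\beta$ on $(0,h_0]$, so $r^\beta\ell(r)$ is increasing there. This gives the first inequality on $(0,\delta]$, and on $[\delta,h_0)$ it is an equality. The second inequality is an equality on $(0,\delta]$. On $(\delta,h_0)$ we have
\[
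(\beta\omega-r\omega')'=\frac{\lambda}{r\ell(r)}\Big(\beta-\frac1{\ell(r)}\Big)\ge0 .
\]
This proves \eqref{eq:omega}. In particular, $\omega$ is admissible. So is $r\mapsto\omega(r+h)$ for every $h\ge0$, since
\[
\frac{\omega(r+h)}{r^\beta}=\frac{\omega(r+h)}{(r+h)^\beta}\Big(1+\frac hr\Big)^\beta .
\]

\emph{Step 2: propagation.} For $0\le t<T_0$, let
\[
h(t)=(h_0^{2\beta}-c_0t)^{1/(2\beta)},\qquad G(y,y',t)=\rho(y,t)-\rho(y',t)-\omega(|y-y'|+h(t)).
\]
We show that $G<0$. By Lemma \ref{lem:basic}, $1+\norm{\rho(t)}{2}+\norm{\rho(t)}{\infty}\le K$ for all $t$. Hence $G\le-K$ whenever $|y-y'|+h(t)\ge h_0$, and in particular at $t=0$. Let $T'<T_0$. If $\D=\R^d$, then $\rho$ tends to zero at spatial infinity uniformly on $[0,T']$, while the last term of $G$ is at most $-\omega(h(T'))<0$. So $G<0$ outside a compact subset of $\R^{2d}\times[0,T']$. If $\D=\T^d$, periodicity provides the same compactness.

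Therefore, if the claim fails, there are a first time $t_1\in(0,T_0)$ and points $x,x'$ with $G(x,x',t_1)=0$, and $G\le0$ for $t\le t_1$. Write $\xi=|x-x'|$ and $h=h(t_1)$. Then $\xi>0$ and $\xi+h<h_0$, and $\rho(t_1)$ touches $\omega(\cdot+h)$ at $(x,x')$. Let $W$ and $D>0$ be as in Lemma \ref{lem:contact}. At $(x,x',t_1)$ we have $\partial_tG\ge0$ and
\[
\nabla\rho(x)=\nabla\rho(x')=\omega'(\xi+h)\frac{x-x'}{\xi}.
\]
On the other hand, \eqref{eq:PFHE} and the equation $h'=-\frac{c_0}{2\beta}h^{1-2\beta}$ give
\begin{equation}\label{eq:dG}
\partial_tG\le-D+\omega'(\xi+h)\,|\bu(x)-\bu(x')|+\frac{c_0}{2\beta}h^{1-2\beta}\omega'(\xi+h).
\end{equation}
The function $r\ell(r)$ is increasing on $(0,1]$. By Lemma \ref{lem:key} and \eqref{eq:omega}, the second term in \eqref{eq:dG} is at most
\[
C_*K\,(\xi+h)\ell(\xi+h)\,\omega'(\xi+h)\,D\le C_*K\lambda D=\frac D4 .
\]
By \eqref{eq:omega} and Lemma \ref{lem:contact}, the third term is at most
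\[
\frac{c_0}{2}\,\frac{h^{1-2\beta}W}{\xi+h}\le\frac{c_0}2W\xi^{-2\beta}\le\frac D2 .
\]
Thus $\partial_tG\le-D/4<0$, a contradiction.

\emph{Step 3: conclusion.} Letting $t\to T_0$, we obtain
\[
|\rho(y,T_0)-\rho(y',T_0)|\le\omega(|y-y'|)\le\delta^{-\beta}|y-y'|^\beta,
\]
because $\omega$ is admissible and $\lambda\le1\le\beta\ell(\delta)$. Furthermore,
\[
\delta^{-\beta}\le e^{\ell(\delta)}=(e/h_0)^{\exp(12C_*K^2)}\le(2/\tau)^{\exp(CK^2)}.
\]
Given $t>0$, take $\tau=\min\{t,1\}$ and apply this estimate with $t-T_0$ as the initial time. The same $K$ may be used, by Lemma \ref{lem:basic}.
\end{proof}

\subsection{Higher regularity}
Let $Y_m=\sum_{j\ge-1}2^{2jm}\norm{\Delta_j\rho}{2}^2$, which is comparable to $\norm{\rho}{H^m}^2$.

\begin{lem}\label{lem:higher}
Let $\rho$ be a smooth solution of \eqref{eq:PFHE} and $m\ge1$. Then
\begin{equation}\label{eq:Y}
Y_m'+c_mY_{m+\beta}\le C_mA(\rho)^4\,Y_m .
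\end{equation}
For every $\tau>0$, $\sup_{t\ge\tau}\norm{\rho(t)}{H^m}$ is bounded in terms of $d$, $\beta$, $m$, $\tau$, and an upper bound for $\norm{\rho_0}{2}$.
\end{lem}

\begin{proof}
Apply $\Delta_j$ to \eqref{eq:PFHE}, test with $2^{2jm}\Delta_j\rho$, and sum over $j$. Since $\Div\bu=0$, only the commutator remains from the drift. The Cauchy-Schwarz inequality and Lemmas \ref{lem:comm} and \ref{lem:norms} (2) give
\[
\frac12Y_m'+\sum_j2^{2jm}\norm{\Lambda^\beta\Delta_j\rho}{2}^2\le C_mA(\rho)^2\,Y_m^{1/2}\,Y_{m+\beta}^{1/2}.
\]
The sum on the left is at least $cY_{m+\beta}-C_mY_m$, and Young's inequality yields \eqref{eq:Y}.

Lemma \ref{lem:basic} bounds $\norm{\rho(\tau/3)}{\infty}$. Theorem \ref{thm:holder}, applied from time $\tau/3$, then bounds $A(\rho(t))$ for $t\ge2\tau/3$. By H\"older's inequality, $Y_m^{1+\beta/m}\le Y_0^{\beta/m}Y_{m+\beta}$, and $Y_0\lesssim\norm{\rho_0}{2}^2$. Hence
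\[
Y_m'+c'Y_m^{1+\beta/m}\le C'Y_m\qquad\text{for }t\ge2\tau/3,
\]
where $c',C'>0$ depend only on the listed quantities. Wherever $Y_m>0$, the function $Z=Y_m^{-\beta/m}$ satisfies $Z'\ge\frac\beta m(c'-C'Z)$. This gives a positive lower bound for $Z$ on $[\tau,\infty)$ that does not depend on $Z(2\tau/3)$.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

\subsection{Existence of approximate solutions}
We first check that \eqref{eq:PFHE} has a smooth solution when $\eps>0$ and $\rho_0\in H^\infty$. Let $\rho^{(0)}=\rho_0$, and let $\rho^{(k+1)}$ solve the linear transport-diffusion equation with drift $\V_\eps[\rho^{(k)}]$ and datum $\rho_0$. All iterates have $L_2$-norm at most $\norm{\rho_0}{2}$. By Lemma \ref{lem:norms} (3), the drifts are bounded in every $H^m$, uniformly in $k$ and $t$. Hence the iterates are bounded in $L_\infty(0,T;H^m)$ for all finite $m$ and $T$. For $t\le T$, the $L_2$-estimate for differences and Lemma \ref{lem:norms} (3) give
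\[
\norm{(\rho^{(k+1)}-\rho^{(k)})(t)}{2}\le C(\eps,T,\rho_0)\int_0^t\norm{(\rho^{(k)}-\rho^{(k-1)})(s)}{2}\,ds .
\]
So the iterates converge in $C([0,T];L_2)$, and by interpolation in every $C([0,T];H^m)$. The limit is a smooth solution.

Now let $\rho_0$ be as in Theorem \ref{thm:existence}. Let $\rho_n$ be the smooth solution with $\eps=1/n$ and datum $e^{\Delta/n}\rho_0$, and set $\bF_n=\rho_nR\rho_n$ and $\bu_n=\V_{1/n}[\rho_n]$. We claim that
\begin{equation}\label{eq:un}
\{\bu_n\}\text{ is bounded in }L_2(Q\times(0,T))\text{ for all compact }Q\text{ and finite }T.
\end{equation}
If $\rho_0\in L_\infty$, this follows from Lemma \ref{lem:basic} and Lemma \ref{lem:norms} (1) with $\tilde\rho=0$. If $\rho_0\in\dot H^{-1/2}$, then Duhamel's formula and the equation show that $\rho_n\in C^1([0,\infty);\dot H^{-1/2})$, and
\begin{equation}\label{eq:energy-n}
\begin{aligned}
\frac12\frac d{dt}\norm{\Lambda^{-1/2}\rho_n}{2}^2+\norm{\Lambda^{-\alpha}\rho_n}{2}^2&=\int_\D\bu_n\cdot\bF_n\,dx\\
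&=-\norm{e^{\Delta/(2n)}\Lambda^{-\alpha}\Proj\bF_n}{2}^2\le-\norm{\Lambda^\alpha\bu_n}{2}^2 .
\end{aligned}
\end{equation}
By Sobolev's inequality, $\{\bu_n\}$ is bounded in $L_2(0,\infty;L_{2d/(d-2\alpha)})$. This proves \eqref{eq:un}.

\subsection{Completion of the proof of Theorem \ref{thm:existence}}
By Lemmas \ref{lem:higher} and \ref{lem:norms} (2), the functions $\rho_n$, $\bu_n$, and $\partial_t\rho_n$ are bounded in $L_\infty(\tau,\infty;H^m)$ for all $\tau>0$ and all $m$. Along a subsequence, $\rho_n\to\rho$ locally uniformly on $\D\times(0,\infty)$, and $\rho_n(t)\to\rho(t)$ weakly in every $H^m$ for each $t>0$.

Fix $t>0$. The sequence $\bF_n(t)$ is bounded in $L_1\cap L_2$ and converges to $(\rho R\rho)(t)$ in distributions. Hence it converges weakly in $L_q$, where $1/q=1/2+2\alpha/d<1$. The operator $\Lambda^{-2\alpha}\Proj$ is bounded from $L_q$ to $L_2$ by the Hardy-Littlewood-Sobolev inequality. Therefore $\bu_n(t)\to\bu(t):=\V_0[\rho(t)]$ weakly in $L_2$.

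It follows that $(\bu,\rho)$ solves the equations for $t>0$ and satisfies the bound in \eqref{eq:smoothing}. Since $\V_0$ is a bounded quadratic map on $H^m$ for large $m$, repeated differentiation of the equation gives smoothness in time. Definition \ref{def:weak} (3) holds for all $t>0$ by lower semicontinuity. For bounded data, the $L_\infty$-bound and \eqref{eq:holder} pass to the limit from Lemma \ref{lem:basic} and Theorem \ref{thm:holder}.

It remains to consider the initial time. By \eqref{eq:un} and the $L_2$-bound on $\rho_n$, the interval $(0,\tau)$ contributes $O(\tau^{1/2})$ to the space-time integral in Definition \ref{def:weak} (2), uniformly in $n$. So this identity passes to the limit. In the same way, for $\phi\in C_c^\infty(\D)$ and $0<t\le1$,
\[
\Big|\int_\D(\rho(t)-\rho_0)\phi\,dx\Big|\le C(\phi,\rho_0)\,t^{1/2}.
\]
Thus $\rho(t)\to\rho_0$ weakly in $L_2$ as $t\to0$. The convergence is strong because $\norm{\rho(t)}{2}\le\norm{\rho_0}{2}$.

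If $\rho_0\in\dot H^{-1/2}$, then \eqref{eq:energy-n} gives $\norm{\rho(t)}{\dot H^{-1/2}}\le\norm{\rho_0}{\dot H^{-1/2}}$, so the convergence is also strong in $\dot H^{-1/2}$. For $t>0$, the computation in \eqref{eq:energy-n} applies to $(\bu,\rho)$ and yields an equality. Integrating it over $(s,t)$ and letting $s\to0$, we obtain \eqref{eq:energy}. \qed

\section{Proof of Theorem \ref{thm:regularity}}\label{sec:regularity}

Let $\rho_0\in H^m$ with $m>d/2+1$, and let $\rho_n$ and $(\bu,\rho)$ be as in Section \ref{sec:existence}. Since $A(\rho_n)\le C_m(1+\norm{\rho_n}{H^m})$, inequality \eqref{eq:Y} gives $Y_m'\le C_m(1+Y_m)^3$. Hence $\{\rho_n\}$ is bounded in $L_\infty(0,t_0;H^m)$ for some $t_0>0$ that depends only on $d$, $\beta$, $m$, and $\norm{\rho_0}{H^m}$. Together with \eqref{eq:smoothing}, this shows that $\rho\in L_\infty(0,\infty;H^m)$. In particular, $\nabla\rho$ and $R\rho$ are bounded, and $\partial_t\rho\in L_\infty(0,\infty;L_2)$.

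To prove uniqueness, let $(\tilde\bu,\tilde\rho)$ be any bounded global weak solution with the same datum, and fix $T<\infty$. By Lemma \ref{lem:norms} (1), $\tilde\bu\in L_\infty(0,T;L_2)$, and so $\partial_t\tilde\rho\in L_\infty(0,T;H^{-1})$. We may therefore use $\rho$ as a test function. For almost all $t<T$, this gives
\[
\int_\D\tilde\rho\rho\,(t)\,dx=\norm{\rho_0}{2}^2-2\int_0^t\!\!\int_\D\Lambda^\beta\tilde\rho\,\Lambda^\beta\rho\,dx\,ds+\int_0^t\!\!\int_\D\tilde\rho\,(\tilde\bu-\bu)\cdot\nabla\rho\,dx\,ds .
\]
Put $\theta=\tilde\rho-\rho$. Since $\tilde\bu-\bu$ is divergence-free, $\tilde\rho$ can be replaced by $\theta$ in the last integral. Combining the result with Definition \ref{def:weak} (3) for both solutions, we find
\[
\norm{\theta(t)}{2}^2\le2\int_0^t\norm{\nabla\rho}{\infty}\norm{\tilde\bu-\bu}{2}\norm{\theta}{2}\,ds .
\]
As $\tilde\rho$ and $R\rho$ are bounded, Lemma \ref{lem:norms} (1) gives $\norm{\tilde\bu-\bu}{2}\le C\norm{\theta}{2}$ on $(0,T)$, with $C$ depending on the two solutions. By Gronwall's inequality $\theta=0$, and then $\tilde\bu=\bu$. \qed

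\appendix

\section{Proof of Lemma \ref{lem:comm}}\label{app:comm}

We start from the decomposition
\[
\bu\cdot\nabla f=\sum_kS_{k-1}\bu\cdot\nabla\Delta_kf+\sum_k\Delta_k\bu\cdot\nabla S_{k+2}f .
\]
Considering frequency supports, we find an absolute constant $k_0$ such that
\begin{align*}
[\Delta_j,\bu\cdot\nabla]f&=\sum_{|k-j|\le k_0}[\Delta_j,S_{k-1}\bu\cdot\nabla]\Delta_kf-\sum_{|k-j|\le1}(\bu-S_{k-1}\bu)\cdot\nabla\Delta_j\Delta_kf\\
&\quad+\sum_{k\ge j-k_0}\Delta_j\left(\Delta_k\bu\cdot\nabla S_{k+2}f\right).
\end{align*}
The kernel representation of $\Delta_j$ gives $\norm{[\Delta_j,v]g}{2}\lesssim2^{-j}\norm{\nabla v}{\infty}\norm{g}{2}$. We also have
\[
\norm{\nabla S_{k-1}\bu}{\infty}+2^k\norm{\bu-S_{k-1}\bu}{\infty}\lesssim2^{k\beta}\norm{\bu}{C^{1-\beta}},\qquad\norm{\nabla S_{k+2}f}{\infty}\lesssim2^{k(1-\beta)}\norm{f}{C^\beta}.
\]
Since $1-2\beta=2\alpha$, it follows that
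\begin{align*}
2^{j(m-\beta)}\norm{[\Delta_j,\bu\cdot\nabla]f}{2}&\le C_m\norm{\bu}{C^{1-\beta}}\sum_{|k-j|\le k_0}2^{km}\norm{\Delta_kf}{2}\\
&\quad+C_m\norm{f}{C^\beta}\sum_{k\ge j-k_0}2^{(j-k)(m-\beta)}\,2^{k(m+2\alpha)}\norm{\Delta_k\bu}{2}.
\end{align*}
As $m>\beta$, Young's inequality for sequences finishes the proof. \qed

\section{Drifts with an additional linear term}\label{app:linear}

Let $d=2$, $\alpha=0$, $\beta=1/2$, and $R^\perp=(-R_2,R_1)$. Replace $\V_\eps[\rho]$ by $\V_\eps[\rho]+\kappa e^{\eps\Delta}R^\perp\rho$, and allow all constants to depend on $\kappa$. The new term is linear and divergence-free. It obeys the bounds of Lemma \ref{lem:norms}, because $R^\perp$ is bounded on $H^s$ for $s\ge0$ and $\norm{R^\perp\rho}{C^{1/2}}\lesssim A(\rho)$. Since $\Proj R^\perp\rho=R^\perp\rho$, the change amounts to replacing $\bF$ by $\bF-\kappa R^\perp\rho$ in the proof of Lemma \ref{lem:two-point}. There \eqref{eq:F-camp} remains valid, since Lemma \ref{lem:Riesz} gives
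\[
[R^\perp\rho]_x+[R^\perp\rho]_{x'}\lesssim N\le H .
\]
Apart from \eqref{eq:energy-n}, Sections \ref{sec:heat}--\ref{sec:regularity} use the velocity law only through Lemmas \ref{lem:norms} and \ref{lem:two-point}, the condition $\Div\bu=0$, and the weak convergence of $\bu_n(t)$. The last property is immediate for a linear term. For bounded data, \eqref{eq:energy-n} is needed only to prove \eqref{eq:energy}. This establishes Remark (b).

\end{document}
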